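\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{{\cal P}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cB}{{\cal B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pf}{\noindent{\sl Proof.} }
\newcommand{\fine}{\hfill$\diamondsuit$\medskip}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}

\begin{document}

\title{On the point spectrum of the transfer operators of the Farey map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the spectrum of the signed transfer operators $\cP_q^\pm$ of the Farey map, on Hilbert spaces of holomorphic functions, at every inverse temperature $q>0$. We also prove Isola's conjecture that $1$ is the only non-zero eigenvalue of the Perron--Frobenius operator. Eigenvalues embedded in the continuous spectrum are excluded by counting sign changes along a heat flow. The argument extends to $q\geq -5/2$, where the only exceptions are polynomial eigenfunctions. As a consequence, the zeta function of the Farey map has no zeros or poles in the cut plane or on either side of the ray $(1,\infty)$.
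\end{abstract}

\section{Introduction}

The transfer operator of a uniformly expanding analytic interval map is compact on suitable spaces of holomorphic functions. A neutral fixed point destroys compactness and produces the continuous spectrum $[0,1]$ (see \cite{Rug}). Perturbation theory then describes the rest of the spectrum as a countable set of eigenvalues. It does not tell whether there are any, or whether some of them lie inside the continuum. For the Farey map, Isola constructed a Hilbert space $\cH_0$ on which the spectrum of the Perron--Frobenius operator has exactly this form, and he conjectured that the only non-zero eigenvalue is $1$ (\cite{Is}, Theorem 3 and Conjecture 1).

In this paper we prove the conjecture (Theorem \ref{conj}). We deduce it from a complete description of the signed operators $\cP_q^\pm$ on the spaces $\cH_q$, $q>0$, on which they are self-adjoint (Theorem \ref{full}). Besides the kernel, there is absolutely continuous spectrum of multiplicity one on $[0,1]$, and there is one simple eigenvalue $\lambda_q>1$ when the sign is $+$ and $q<1$. There is nothing else.

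The main difficulty is to exclude eigenvalues in $(0,1)$. We attach to an eigenfunction a function $\varphi$ on the half-line, on which one unit of time of a Bessel heat flow acts, up to derivatives, as multiplication by $\lambda-e^{-t}$. This multiplication creates a zero. On the other hand $\varphi$ oscillates at infinity in such a way that the heat flow expels at least two sign changes from a long interval. The resulting contradiction is strong enough to reach negative temperatures. For $q\geq -5/2$, and for all $q$ with $2q\in\Z$, we find that embedded eigenfunctions must be polynomials and can occur only if $-2q$ is a non-negative integer (Theorem \ref{embedded}). We do not settle the remaining values $q<-5/2$.

\medskip\noindent
Section \ref{prel} introduces the operators and the function spaces, and collects three lemmas on sign changes. Section \ref{TO} contains the spectral analysis. It treats in turn the interval $(0,1)$, the half-line $[1,\infty)$ and the continuous spectrum. In Section \ref{ZF} we apply the results to the dynamical zeta function (Corollary \ref{zeta}).

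\medskip\noindent
We close with some comments on earlier work. The self-adjoint realization for general $q$ is due to Prellberg \cite{Pr}. He found numerically the point spectrum of $\cP_q^+$ described above, and concluded from his computations that embedded eigenvalues occur only when $-2q$ is a non-negative integer. The signed operators were studied by Bonanno, Graffi and Isola \cite{BGI}, who identified the absolutely continuous part. That paper also asserts that there are no non-zero eigenvalues for any $q>0$. This fails for $q<1$, and in \cite{BBCI1} the assertion was replaced by an upper bound on the eigenvalues. Further numerical support for Isola's conjecture is given in \cite{BBCI2}. The existence of $\lambda_q$ goes back to \cite{PS}. Our passage from $f$ to $\varphi$ adapts a formula obtained in \cite{BI} for $\lambda\notin[0,1)$; the case $\lambda=1$ belongs to the theory of Lewis and Zagier \cite{LZ}. The monotonicity of the number of sign changes under a parabolic flow is Sturm's \cite{St} (see also \cite{Mat}, \cite{An}). Proposition \ref{lap} follows standard arguments of scattering theory \cite{AC}, \cite{Ag}.

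\section{Preliminaries}\label{prel}

The Farey map is given by $F(x)=x/(1-x)$ on $[0,1/2]$ and by $F(x)=(1-x)/x$ on $[1/2,1]$. For $q\in\R$ and $\eps=\pm1$ its signed transfer operators are
\be\label{defP}
\cP_q^\eps f(w)=(1+w)^{-2q}\left[f\left(\frac{w}{1+w}\right)+\eps f\left(\frac1{1+w}\right)\right].
\ee
They act on functions holomorphic in the disk $D=\{|w-1|<1\}$. The Perron--Frobenius operator is $\cP=\cP_1^+$. The facts on Bessel functions used below can be found in \cite{W}.

\subsection{Function spaces}

Let $q>0$ and $dm_q(t)=t^{2q-1}e^{-t}dt$ on $\R^+$. The Hilbert space $\cH_q$ is the image of $L^2(m_q)$ under the Borel transform
\be\label{borel}
\cB_q[\varphi](w)=w^{-2q}\int_0^\infty e^{-t/w}\varphi(t)\,t^{2q-1}dt ,
\ee
with the norm of $L^2(m_q)$. It contains the polynomials. Put
$$
j_q(x)=\sum_{n\geq0}\frac{(-x)^n}{n!\,\Gamma(n+2q)}=x^{\frac12-q}J_{2q-1}(2\sqrt x).
$$
Then $j_q'=-j_{q+1/2}$ and
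\be\label{jbound}
|j_q(x)|\leq C(1+x)^{1/4}\quad (x\geq0),\qquad |j_q(x)|\leq Ce^{3\sqrt{|x|}}\quad(x\in\C).
\ee
On $L^2(m_q)$ define
$$
M\varphi(t)=e^{-t}\varphi(t),\qquad N\varphi(t)=\int_0^\infty j_q(tx)\varphi(x)\,dm_q(x).
$$

\begin{proposition}[\cite{BGI}, \cite{BBCI1}]\label{known}
For $q>0$ we have $\cP_q^\eps\cB_q[\varphi]=\cB_q[(M+\eps N)\varphi]$. The operator $N$ is self-adjoint and of trace class, and $M+\eps N$ is non-negative with infinite-dimensional kernel.
\end{proposition}

For the last two assertions, note that $N=JM$, where the Hankel transform $J$ is a unitary involution of $L^2(t^{2q-1}dt)$. The quadratic form of $M+\eps N$ is therefore that of $1+\eps J\geq0$, evaluated at $M\varphi$. The kernel of $\cP_q^\eps$ contains every polynomial with $f(1-w)=-\eps f(w)$.

By the theorems of Weyl and Kato--Rosenblum \cite{Ka}, the essential spectrum of $\cP_q^\eps$ is $[0,1]$, and its absolutely continuous part is unitarily equivalent to $M$.

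Isola's space, whose subscript is not a value of $q$, is
\be\label{H0}
\cH_0=\bigl\{\cB_1[\varphi]\,:\ \varphi\in L^2\bigl((1-e^{-t})\,dm_1\bigr)\bigr\}.
\ee
The function called $\varphi$ in \cite{Is} is our $(1-e^{-t})\varphi$. After this substitution, Theorem 2 of \cite{Is} says that $\cP$ is again represented by $M+N$. The space $\cH_0$ contains $\cH_1$, and also the invariant density $1/w=\cB_1[1/t]$, which is not in $\cH_1$.

\subsection{The three-term equation}

Let $q\in\R$, let $f$ be holomorphic in $D$, and suppose that $\cP_q^\eps f=\lambda f$ with $\lambda\neq0$. The right hand side of (\ref{defP}) extends $f$ to the half-plane $\Re w>0$. Replacing $w$ by $1/w$ there gives
\be\label{sym}
f(w)=\eps\, w^{-2q}f(1/w),
\ee
and consequently
\be\label{three}
\lambda f(w)-f(w+1)=(1+w)^{-2q}f\left(\frac w{1+w}\right)=\eps\, w^{-2q}f\left(1+\frac1w\right).
\ee
The next notion allows us to speak of eigenvalues for all real $q$ without choosing a space.

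\begin{definition}
The eigenfunction $f$ is {\rm regular} if one of its derivatives $f^{(m)}$, $m\geq0$, tends to zero as $|w|\to\infty$ in some half-plane $\Re w\geq c\geq 1$.
\end{definition}

By Cauchy's estimates the higher derivatives then have the same property. If $q>0$ and $f=\cB_q[\varphi]\in\cH_q$, then (\ref{sym}) gives $f(w)=\eps\int_0^\infty e^{-wt}\varphi(t)t^{2q-1}dt$ for $\Re w\geq1$. So $f$ is regular by the Riemann--Lebesgue lemma. For arbitrary $q$, (\ref{sym}) shows that an eigenfunction with all derivatives bounded in $D$ is regular.

\subsection{Sign changes}

For a real continuous function $\phi$, let $S(\phi;R)$ be the supremum of those $n$ for which there are points $0\leq x_0<\dots<x_n\leq R$ with $\phi(x_i)\phi(x_{i+1})<0$. If $\phi\not\equiv0$ is analytic on $[0,R]$, this is the number of its zeros of odd order in $(0,R)$. In that case let $Z(\phi;R)\geq S(\phi;R)$ be the number of zeros in $(0,R)$, counted once if the order is odd and twice if it is even.

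\begin{lemma}\label{rolle}
Let $\phi$ be real, analytic and non-constant on $[0,R]$. Put $\delta=1$ if $\phi\phi'<0$ immediately to the right of $0$, and $\delta=0$ otherwise. Then $S(\phi';R)\geq Z(\phi;R)-\delta$.
\end{lemma}

\pf The derivative changes sign at each zero of even order, and strictly between any two consecutive zeros. If $\delta=0$ then $|\phi|$ increases to the right of $0$, so $\phi'$ also changes sign before the first zero. \fine

Now fix $p>0$. For $s>0$ set
\be\label{heat}
E_s\phi(t)=s^{-2p}\int_0^\infty e^{-(t+x)/s}\,j_p(-tx/s^2)\,\phi(x)\,x^{2p-1}dx ,
\ee
and let $E_0\phi=\phi$. The kernel is positive, and termwise integration gives
\be\label{expo}
E_s[e^{-\alpha x}](t)=(1+\alpha s)^{-2p}\,e^{-\alpha t/(1+\alpha s)},\qquad \alpha\geq0 .
\ee
Thus the kernel has mass one. Differentiating at $\alpha=0$, we see that $E_s$ maps a polynomial to a polynomial with the same leading term.

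The exponentials with $\alpha>0$ span a dense subspace of $C_0$, the space of continuous functions on $[0,\infty)$ vanishing at infinity. Hence $E_s$ preserves $C_0$, and for $\phi\in C_0$ the function $v(t,s)=E_s\phi(t)$ is continuous for $t,s\geq0$. For $s>0$ it is smooth up to $t=0$ and satisfies the Bessel heat equation
\be\label{pde}
v_s=t\,v_{tt}+2p\,v_t ,
\ee
because the functions (\ref{expo}) do. We need Sturm's principle in the following form.

\begin{lemma}\label{sturm}
Let $\phi\in C_0$ be real. Let $\rho:[0,1]\to(0,\infty)$ be continuous, with $v(\rho(s),s)>0$ for all $s$. Then $S(E_1\phi;\rho(1))\leq S(\phi;\rho(0))$.
\end{lemma}

\pf Let $\Omega=\{0\leq s\leq1,\ 0\leq t\leq\rho(s)\}$ and let $U$ be a connected component of $\Omega\cap\{v\neq0\}$. We claim that $U$ meets the bottom side $s=0$.

Suppose it does not. Then $U$ also misses the curve $t=\rho(s)$, because this curve lies in $\{v>0\}$ and reaches the bottom. We may assume $v>0$ in $U$. Since $v=0$ on $\overline U\setminus U$, the function $e^{-s}v$ attains a positive maximum over $\overline U$ at a point of $U$, where $s>0$ and $t<\rho(s)$. At this point $v_s\geq v>0$. But the right hand side of (\ref{pde}) is not positive there: if $t>0$ then $v_t=0$ and $v_{tt}\leq0$, and if $t=0$ then $v_t\leq0$. This proves the claim.

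Now let $E_1\phi$ alternate in sign at $x_0<\dots<x_n$ in $[0,\rho(1)]$. Join each $(x_i,1)$ to a point $(y_i,0)$ by a path in its component. Consecutive paths carry opposite signs, so they are disjoint. As $\Omega$ is a closed topological disk, it follows that $y_i<y_{i+1}$. Hence $S(\phi;\rho(0))\geq n$. \fine

Fix $\kappa=b+ia$ with $a,b>0$. We say that a real function $\phi$ is {\sl of type} $\kappa$ if
\be\label{type}
\phi(r^2)=r^\beta e^{-2ar}\left(\Re\bigl(c\,e^{2ibr}\bigr)+o(1)\right),\qquad r\to+\infty,
\ee
for some $\beta\in\R$ and some complex $c\neq0$.

\begin{lemma}\label{loss}
Let $\phi$ be analytic on $[0,\infty)$ and of type $\kappa$, where $\Im\kappa^2=2\pi k$ for an integer $k\geq1$. Then there are arbitrarily large $R$ such that
$$
S(E_1\phi;R)\leq S(\phi;R)-2k .
$$
\end{lemma}

\pf We first show that, uniformly for $0\leq s\leq1$,
\be\label{wave}
v(r^2,s)=r^\beta e^{-2ar}\left(\Re\bigl(c\,e^{2ibr-s\kappa^2}\bigr)+o(1)\right).
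\ee
For $s>0$ put $\nu=2p-1$ and write (\ref{heat}) as
$$
v(r^2,s)=\frac2s\int_0^\infty (y/r)^\nu e^{-(r^2+y^2)/s}I_\nu(2ry/s)\,\phi(y^2)\,y\,dy .
$$
By (\ref{expo}), the range $y<r/2$ contributes at most
$$
\|\phi\|_\infty\, e^{r^2/4}E_s[e^{-x}](r^2)\leq\|\phi\|_\infty\, e^{-r^2/4}.
$$
For $y\geq r/2$ the argument of $I_\nu$ is at least $r^2$, so the kernel equals
$$
(\pi s)^{-1/2}(y/r)^{\nu+1/2}e^{-(y-r)^2/s}\bigl(1+O(r^{-2})\bigr).
$$
Substitute $y=r+\sqrt s\,\xi$ and divide by $r^\beta e^{-2ar}$. The integrand is then bounded by $C(1+|\xi|)^Ce^{2a|\xi|-\xi^2}$. For bounded $\xi$ it differs from
$$
\pi^{-1/2}e^{-\xi^2}\Re\bigl(c\,e^{2ibr}e^{2i\kappa\sqrt s\,\xi}\bigr)
$$
by $o(1)$, uniformly in $s$. Integration over $\xi$ gives (\ref{wave}).

Choose a large $r_0$ with $c\,e^{2ibr_0}>0$, and follow a crest of the wave (\ref{wave}) by setting $\rho(s)=(r_0+\pi ks/b)^2$. Then $v(\rho(s),s)>0$, so Lemma \ref{sturm} applies. By (\ref{type}), $\phi$ has the sign $(-1)^l$ at the point $(r_0+\pi l/2b)^2$, for $0\leq l\leq2k$. Therefore
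$$
S(\phi;\rho(1))\geq S(\phi;\rho(0))+2k\geq S(E_1\phi;\rho(1))+2k ,
$$
and we take $R=\rho(1)$. \fine

\section{Transfer operators}\label{TO}

\subsection{Embedded eigenvalues}

\begin{theorem}\label{embedded}
Assume that $q\geq-5/2$ or $2q\in\Z$. Let $f\not\equiv0$ be a regular eigenfunction of $\cP_q^\eps$ with eigenvalue $\lambda\in(0,1)$. Then $-2q$ is a non-negative integer and $f$ is a polynomial of degree at most $-2q$.
\end{theorem}

We prepare the proof with two lemmas. In both we suppose, for contradiction, that such an $f$ exists while $q>-5/2$ and $-2q$ is not a non-negative integer. We may take $f$ real on $\R^+$. Put
$$
p=q+\tfrac52>0,\qquad t_k=-\log\lambda+2\pi ik\quad(k\in\Z),
$$
so that $t_0>0$, and let $E_s$ be the heat flow with this $p$. Expand
\be\label{cayley}
(1-z)^{-2q}f\left(\frac{1+z}{1-z}\right)=\sum_{n\geq0}c_nz^n,\qquad |z|<1 ,
\ee
and define
\be\label{defs}
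\Theta(t)=\sum_{n\geq0}\frac{c_n\,(t/2)^n}{\Gamma(n+2q)},\qquad g(t)=e^{-t/2}\Theta(t),\qquad \varphi(t)=\frac{g(t)}{\lambda-e^{-t}}\,.
\ee
By (\ref{sym}) the function (\ref{cayley}) has parity $\eps$. Hence $\Theta$ is a non-zero real entire function with
\be\label{theta}
\Theta(-t)=\eps\,\Theta(t),\qquad |\Theta(t)|\leq C_\eta\, e^{(\frac12+\eta)|t|}\quad\hbox{for every }\eta>0 .
\ee
The function $\varphi$ is meromorphic, with at most simple poles at the points $t_k$.

\begin{lemma}\label{key}
The function $\varphi$ has no pole at $t_0$. Moreover
\be\label{hankel}
g^{(5)}(t)=-\eps\int_0^\infty j_p(tx)\,e^{-x}\varphi(x)\,x^{2p-1}dx\qquad(t\in\C)
\ee
and, with $\partial=d/dt$,
\be\label{flow}
E_1\varphi=(1+\partial)^5g .
\ee
\end{lemma}

\pf Let $\Psi(w)=w^{-2q}f(1+1/w)$. Taking $z=1/(2w+1)$ in (\ref{cayley}) gives $\Psi(w)=\sum c_n2^{-n}(w+\frac12)^{-2q-n}$ for $\Re w>0$. For $m\geq5$ put $\Phi_m=\eps(-1)^mf^{(m)}$. By (\ref{three}) and termwise integration,
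\be\label{diff}
\lambda\Phi_m(w)-\Phi_m(w+1)=(-1)^m\Psi^{(m)}(w)=\int_0^\infty e^{-wt}g(t)\,t^{2q+m-1}dt .
\ee
Choose $m\geq5$ and $c\geq1$ so that $\Phi_m\to0$ at infinity in $\Re w\geq c$. Multiply (\ref{diff}) by $\lambda^{-w}=e^{t_0w}$ and integrate from $c-iT$ to $c+iT$. By Cauchy's theorem the left hand side reduces to integrals of $\lambda^{1-w}\Phi_m(w)$ over two horizontal segments of length one. It therefore tends to $0$ as $T\to\infty$. By Laplace inversion the right hand side tends to $2\pi i\,g(t_0)\,t_0^{2q+m-1}$. Hence $g(t_0)=0$.

Thus $\varphi$ is analytic on $[0,\infty)$, and it is $O(e^{\eta t})$ there for every $\eta>0$. The Laplace transform of $\varphi(t)t^{2q+m-1}$ also solves (\ref{diff}). Its difference with $\Phi_m$, multiplied by $\lambda^{-w}$, has period one and tends to zero at both ends of a vertical period strip. By Liouville's theorem it vanishes. Integrating $m-5$ times we obtain, for $\Re w>0$,
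\be\label{lapl}
-\eps f^{(5)}(w)=\int_0^\infty e^{-wx}\varphi(x)\,x^{2p-1}dx+Q(w)
\ee
with a polynomial $Q$. By (\ref{diff}) with $m=5$ we have $\lambda Q(w)=Q(w+1)$, so $Q=0$.

For $\Re w>1$ we can also expand $\Psi(w)=\sum f^{(n)}(1)\,w^{-2q-n}/n!$. Uniqueness of the Laplace transform in (\ref{diff}) then gives
$$
g(t)=\sum_{n\geq0}\frac{f^{(n)}(1)\,t^n}{n!\,\Gamma(n+2q)},\qquad g^{(5)}(t)=\sum_{n\geq0}\frac{f^{(n+5)}(1)\,t^n}{n!\,\Gamma(n+2p)}\,.
$$
Computing $f^{(n+5)}(1)$ from (\ref{lapl}) yields (\ref{hankel}). Finally, (\ref{theta}) says that $\eps g(-t)=e^tg(t)$. So by (\ref{heat}) and (\ref{hankel}),
$$
E_1\varphi(t)=-\eps\,e^{-t}g^{(5)}(-t)=e^{-t}\partial^5\bigl(e^tg(t)\bigr),
$$
which is (\ref{flow}). \fine

\begin{lemma}\label{osc}
There is $k\geq1$ such that $\varphi$ is of type $\kappa=\sqrt{t_k}$.
\end{lemma}

\pf Suppose first that $\varphi$ has no poles. Then $\Theta$ vanishes at every $t_k$ and, by parity, at every $-t_k$. These points are distinct, since $t_0>0$, and at least $2r/\pi-O(1)$ of them lie in $|t|\leq r$. As $2/\pi>1/2$, this contradicts Jensen's formula and (\ref{theta}).

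So $\varphi$ has poles, and they come in conjugate pairs. Let $k\geq1$ be the least index for which $t_k$ is a pole, and write $\kappa=\sqrt{t_k}=b+ia$ with $a,b>0$.

Put $\nu=2p-1$ and $\phi(y)=e^{-y^2}\varphi(y^2)$. We use $2J_\nu=H^{(1)}_\nu+H^{(2)}_\nu$ and $H^{(1)}_\nu(e^{i\pi}z)=-e^{-i\pi\nu}H^{(2)}_\nu(z)$ to write (\ref{hankel}) as
$$
g^{(5)}(r^2)=-2\eps\, r^{-\nu}\int_0^\infty J_\nu(2ry)\phi(y)\,y^{\nu+1}dy
=-\eps\, r^{-\nu}\int_{\R+i0}H^{(1)}_\nu(2ry)\phi(y)\,y^{\nu+1}dy .
$$
The singularity at $y=0$ is integrable, as $\nu>-1$. By (\ref{theta}),
$$
|g(y^2)|\leq C_\eta\exp\bigl((\Im y)^2+\eta|y|^2\bigr),
$$
so $\phi(y)=O(e^{-|y|^2/2})$ at infinity in every horizontal strip.

The poles of $\phi$ in the upper half-plane are among the points $\sqrt{t_l}$ and $-\overline{\sqrt{t_l}}$ with $l\geq k$. Their height $((|t_l|-t_0)/2)^{1/2}$ is strictly increasing in $l$. Move the contour to a line $\Im y=a'$ slightly above $\kappa$. It crosses exactly the two simple poles $\kappa$ and $-\overline\kappa$. Uniformly in $0\leq\arg z\leq\pi$ we have
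$$
H_\nu^{(1)}(z)\sim \sqrt{2/(\pi z)}\;e^{i(z-\nu\pi/2-\pi/4)},\qquad |z|\to\infty .
$$
The integral on the new line is therefore $O(e^{-2a'r})$, and
$$
g^{(5)}(r^2)=r^{-\nu-1/2}e^{-2ar}\left(C_1e^{2ibr}+C_2e^{-2ibr}+o(1)\right),\qquad C_1\neq0 .
$$
Since $g$ is real, $C_2=\overline{C_1}$. Thus $g^{(5)}$ is of type $\kappa$.

If a function is of type $\kappa$, so is its primitive vanishing at infinity: in (\ref{type}) the pair $(\beta,c)$ is replaced by $(\beta+1,c/i\kappa)$. Hence $g=Q+g_0$, where $Q$ is a polynomial and $g_0,g_0',\dots,g_0^{(5)}$ are of type $\kappa$. In particular $\varphi-Q/\lambda\in C_0$. Letting $t\to\infty$ in (\ref{flow}) gives $\lambda^{-1}E_1Q=(1+\partial)^5Q$. Both $E_1$ and $(1+\partial)^5$ preserve leading terms and $\lambda\neq1$, so $Q=0$. Therefore $g$ is of type $\kappa$, and so is $\varphi$. \fine

\noindent{\sl Proof of Theorem \ref{embedded}.} We first complete the contradiction under the assumptions made above. Put
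$$
\chi(t)=e^{t/2}\Theta(t)=e^t(\lambda-e^{-t})\varphi(t).
$$
This function has infinitely many zeros, so it is not a polynomial. By (\ref{flow}), $\chi^{(5)}=e^tE_1\varphi$. Lemmas \ref{loss} and \ref{osc} thus provide $R>t_0$ with
\be\label{upper}
S(\chi^{(5)};R)\leq S(\varphi;R)-2 .
\ee

We now bound the left hand side from below. If $\varphi$ does not change sign at $t_0$, then $t_0$ is an additional zero of odd order of $\chi$. If it does, then $t_0$ is a zero of even order of $\chi$. In both cases $Z(\chi;R)\geq S(\varphi;R)+1$. Five applications of Lemma \ref{rolle} give
\be\label{lower}
S(\chi^{(5)};R)\geq S(\varphi;R)+1-(\delta_0+\dots+\delta_4).
\ee
Here $\delta_i=1$ if $\chi^{(i)}$ and $\chi^{(i+1)}$ have opposite signs just to the right of $0$, and $\delta_i=0$ otherwise. It remains to show that $\sum\delta_i\leq2$, for then (\ref{lower}) contradicts (\ref{upper}).

Put
$$
d_i=2^i\chi^{(i)}(0)=\sum_{l=0}^i\binom il\,2^l\,\Theta^{(l)}(0).
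$$
Each $d_i$ is either zero or has the sign that $\chi^{(i)}$ has to the right of $0$. Also, $\delta_i=1$ forces $d_i\neq0$.

If $\eps=1$ then $\Theta$ is even, which gives
$$
d_1=d_0,\qquad d_3=3d_2-2d_1,\qquad 3d_5=15d_4-20d_3+8d_1 .
$$
The first relation shows that $\delta_0=0$. If $\delta_1=\delta_2=1$ then, up to a common sign, $d_1>0$, $d_2<0$ and $d_3\geq0$, against the second relation. So $\sum\delta_i\geq3$ would require $\delta_1+\delta_2=1$ and $\delta_3=\delta_4=1$. Up to a common sign we would then have $d_1\geq0$, $d_3<0$, $d_4>0$ and $d_5\leq0$, against the third relation.

If $\eps=-1$ then $\Theta$ is odd, which gives
$$
d_0=0,\qquad d_2=2d_1,\qquad d_4=4d_3-4d_2 .
$$
In the same way, $\delta_0=\delta_1=0$ and $\delta_2=\delta_3=1$ is impossible. So $\sum\delta_i\leq2$ in both cases. This proves the theorem when $-2q$ is not a non-negative integer.

Now let $2q=-n$ with $n\geq0$ an integer. Bol's identity \cite{Bo} states that, for a M\"obius map $\gamma(w)=(Aw+B)/(Cw+E)$,
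$$
\frac{d^{n+1}}{dw^{n+1}}\bigl[(Cw+E)^nf(\gamma w)\bigr]=(AE-BC)^{n+1}(Cw+E)^{-n-2}f^{(n+1)}(\gamma w).
$$
Hence $f^{(n+1)}$ is a regular solution of the eigenvalue equation for $\cP_{1-q}^{\eps'}$, with $\eps'=(-1)^{n+1}\eps$ and the same $\lambda$. Since $1-q\geq1$, it vanishes by the case already proved. \fine

\begin{remark}\rm
The polynomial exceptions do occur \cite{Pr}. For instance, if $\lambda=(5-\sqrt{17})/2\in(0,1)$, then $1+(\lambda-3)w+w^2$ is an eigenfunction of $\cP_{-1}^+$ with eigenvalue $\lambda$.
\end{remark}

\begin{remark}\rm
To go below $q=-5/2$ one has to take more than five derivatives. For even $\Theta$ the sequence $d_0,\dots,d_6$ can change sign three times, and the two estimates no longer conflict. We do not know whether Theorem \ref{embedded} holds for all real $q$.
\end{remark}

\subsection{Eigenvalues in $[1,\infty)$}

From now on $q>0$.

\begin{proposition}\label{above}
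If $q\geq1$ or $\eps=-1$, then $\cP_q^\eps$ has no eigenvalue $\lambda\geq1$ in $\cH_q$. If $q<1$, then $\cP_q^+$ has exactly one such eigenvalue $\lambda_q$. It is simple and $\lambda_q>1$.
\end{proposition}

\pf Let $f=\cB_q[\varphi]$ be a real eigenfunction with $\lambda\geq1$, so that $\varphi=\eps N\varphi/(\lambda-e^{-t})$. By (\ref{jbound}), $N\varphi$ is entire, and both $N\varphi$ and its derivative are $O(1+t)$ on $\R^+$. So $\varphi$ is the sum of a multiple of $1/t$ and a $C^1$ function with the same bounds. The first term can be present only if $\lambda=1$ and $q>1$, because $1/t\in L^2(m_q)$ only for $q>1$. Since $f(x)=\int\varphi(xt)\,dm_q(t)$, we get
\be\label{near0}
f(x)=\frac Ax+f_1(x),\qquad f_1\in C^1[0,1],
\ee
with $A=0$ unless $\lambda=1$ and $q>1$.

{\sl The case $q\geq1$.} The function $u(x)=x|f(x)|$ is continuous on $[0,1]$, and (\ref{defP}) gives
$$
u(x)\leq\frac1{1+x}\,u\left(\frac x{1+x}\right)+\frac x{1+x}\,u\left(\frac1{1+x}\right).
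$$
If $u$ attains its maximum at some $x>0$, it also attains it at $x/(1+x)$, hence at every $x/(1+nx)$, hence at $0$. Thus $u\leq|A|$. If $A\neq0$, letting $x\to0$ in the eigenvalue equation gives $\eps f(1)=(2q-1)A$, so that $u(1)>|A|$. Therefore $A=0$ and $f=0$.

{\sl The case $q<1$.} We first construct the leading eigenfunction. A change of variables gives
$$
\int_0^1(\cP_q^+)^n1\,dx=\int_0^1|(F^n)'(y)|^{1-q}\,dy .
$$
We have $|F'|\geq1$ everywhere and $|F'|\geq9/4$ on $[1/3,2/3]$, an interval that every irrational orbit visits infinitely often. By monotone convergence the integrals tend to infinity. On the other hand, the Cauchy--Schwarz inequality in (\ref{borel}) shows that $|\psi(x)|\leq C\|\psi\|\,x^{-q}$ on $(0,1]$ for every $\psi\in\cH_q$. Since $q<1$, the sequence $(\cP_q^+)^n1$ is unbounded in $\cH_q$.

The spectral measure of the function $1$ therefore charges $(1,\infty)$, where the spectrum is discrete. Let $\lambda_q>1$ be the largest point of its support. Then $\lambda_q^{-n}(\cP_q^+)^n1$ converges in $\cH_q$ to an eigenfunction $h\not\equiv0$. By (\ref{defP}) the convergence holds pointwise on $(0,\infty)$.

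Each $(\cP_q^+)^n1$ is a sum of terms $(aw+b)^{-2q}$ with $a\geq0$ and $b>0$. Hence $h$ is non-negative, non-increasing and convex. It is analytic, and it is not constant by (\ref{sym}). So $h>0$ and $h'<0$ on $(0,\infty)$.

We show that any $f$ as above, for either sign, is a multiple of $h$. Let
$$
{\cal T}u(w)=u(w+1)+(1+w)^{-2q}\,u\left(\frac w{1+w}\right).
$$
By (\ref{three}), ${\cal T}f=\lambda f$ and ${\cal T}h=\lambda_qh$. The elementary solution $1-w^{-2q}$ of the three-term equation (cf.\ \cite{LZ}) is fixed by ${\cal T}$. The operator ${\cal A}v={\cal T}(hv)/(\lambda_qh)$ is an average,
$$
{\cal A}v(w)=\alpha(w)\,v(w+1)+\bigl(1-\alpha(w)\bigr)\,v\left(\frac w{1+w}\right),\qquad
\frac{\alpha(w)}{1-\alpha(w)}=\frac{h\bigl(1/(1+w)\bigr)}{h\bigl(w/(1+w)\bigr)}\,,
$$
where we used (\ref{sym}) for $h$. As $h'<0$, we have $\alpha'>0$. Consequently $({\cal A}v)'>0$ everywhere whenever $v$ is strictly increasing and differentiable.

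Put
$$
v_0(w)=\frac{1-w^{-2q}}{h(w)}=\frac1{h(w)}-\frac1{h(1/w)},\qquad v_1=\frac fh\,.
$$
Then $v_0'>0$, $\lambda_q{\cal A}v_0=v_0$ and $\lambda_q{\cal A}v_1=\lambda v_1$. By (\ref{near0}) for $f$ and $h$, as $w\to0$ the derivative $v_1'$ stays bounded while $v_0'\to\infty$. The ratio $|v_1'|/v_0'$ is invariant under $w\to1/w$, so it tends to zero at both ends of $(0,\infty)$. It therefore attains its maximum $C$ at some point $w_0$.

Suppose $C>0$. Changing the sign of $f$ if necessary, we have $v_1'(w_0)=Cv_0'(w_0)$. The function $v=Cv_0-v_1$ is analytic, non-decreasing and unbounded, hence strictly increasing. But then
$$
0<\lambda_q({\cal A}v)'(w_0)=Cv_0'(w_0)-\lambda v_1'(w_0)=(1-\lambda)\,Cv_0'(w_0)\leq0 .
$$
So $C=0$ and $f$ is a multiple of $h$. In particular $\lambda=\lambda_q$, and $\eps=1$ by (\ref{sym}). \fine

\subsection{The continuous spectrum}

For $\lambda\notin[0,1]$ the operator $K_\lambda=N(\lambda-M)^{-1}$ is given by
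$$
K_\lambda g(t)=\int_0^\infty j_q(tx)\,g(x)\,d\mu_\lambda(x),\qquad d\mu_\lambda(x)=\frac{x^{2q-1}dx}{\lambda e^x-1}\,.
$$
Its Fredholm determinant
\be\label{fred}
\Delta_q^\eps(\lambda)=\det(1-\eps K_\lambda)=\sum_{n\geq0}\frac{(-\eps)^n}{n!}\int\det\bigl[j_q(x_ix_l)\bigr]_{i,l=1}^n\,d\mu_\lambda(x_1)\cdots d\mu_\lambda(x_n)
\ee
is holomorphic in $\overline\C\setminus[0,1]$ and equals $1$ at infinity. Its zeros are eigenvalues of $M+\eps N$, because
\be\label{factor}
\lambda-M-\eps N=(1-\eps K_\lambda)(\lambda-M).
\ee

\begin{proposition}\label{lap}
Let $\lambda_0\in(0,1)$ and let $Q$ be a real polynomial. The functions $\Delta_q^\eps(\lambda)$ and $\bigl((\lambda-M-\eps N)^{-1}Q,Q\bigr)$ continue holomorphically to a neighbourhood of $\lambda_0$, both from above and from below. The continuations of $\Delta_q^\eps$ do not vanish at $\lambda_0$.
\end{proposition}

\pf By complex conjugation it is enough to start from $\Im\lambda>0$. Let $t_0=-\log\lambda_0$, and let $\Lambda$ be the half-line $[0,\infty)$ indented by a small semicircle above $t_0$. For $\lambda$ near $\lambda_0$ with $\Im\lambda>0$, the pole $-\log\lambda$ of $\mu_\lambda$ lies below the real axis. So the integrals in (\ref{fred}) may be taken along $\Lambda$.

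By (\ref{jbound}), the kernel $e^{-|t|/3}j_q(tx)e^{-|x|/3}$ is continuous on $\Lambda\times\Lambda$ and vanishes at infinity. The complex measure $e^{2|x|/3}d\mu_\lambda$ on $\Lambda$ is finite, and it is holomorphic in $\lambda$ in a full neighbourhood of $\lambda_0$. Classical Fredholm theory therefore applies to $K_\lambda$, with the integral taken along $\Lambda$, on the space of continuous functions that are $O(e^{|x|/3})$. In particular (\ref{fred}) gives the continuation of $\Delta_q^\eps$.

Suppose that it vanishes at $\lambda_0$. Then $g=\eps K_{\lambda_0}g$ for some $g\not\equiv0$, and this equation extends $g$ to an entire function. The function $g^*(t)=\overline{g(\overline t)}$ satisfies the same equation along $\overline\Lambda$. Hence, with $\mu=\mu_{\lambda_0}$,
$$
\int_{\overline\Lambda}g^*g\,d\mu=\eps\int_{\overline\Lambda}\int_\Lambda g^*(t)\,j_q(tx)\,g(x)\,d\mu(x)\,d\mu(t)=\int_\Lambda g^*g\,d\mu .
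$$
The residue at $t_0$, which is $|g(t_0)|^2t_0^{2q-1}$, must then vanish. So the contour can be straightened, and $g/(\lambda_0-e^{-t})\in L^2(m_q)$ is an eigenfunction of $M+\eps N$ with eigenvalue $\lambda_0$. This contradicts Theorem \ref{embedded}.

It follows that $g_\lambda=(1-\eps K_\lambda)^{-1}Q$ is holomorphic in $\lambda$ near $\lambda_0$. It is entire in $t$, since $g_\lambda=Q+\eps K_\lambda g_\lambda$. For $\Im\lambda>0$, straightening the contour and using (\ref{factor}) gives
$$
\bigl((\lambda-M-\eps N)^{-1}Q,Q\bigr)=\int_\Lambda Q\,g_\lambda\,d\mu_\lambda .
$$
The right hand side is the required continuation. \fine

We can now assemble the spectral decomposition.

\begin{theorem}\label{full}
Let $q>0$. The operator $\cP_q^\eps:\cH_q\to\cH_q$ is unitarily equivalent to the direct sum of
\begin{enumerate}
\item the zero operator on an infinite-dimensional space;
\item multiplication by $x$ on $L^2([0,1],dx)$;
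\item if and only if $\eps=+1$ and $q<1$, multiplication by a number $\lambda_q>1$ on $\C$.
\end{enumerate}
In particular there are no eigenvalues in $(0,1]$ and there is no singular continuous spectrum.
\end{theorem}

\pf The kernel and the absolutely continuous part are given by Proposition \ref{known} and the Kato--Rosenblum theorem, and there is no negative spectrum. The non-zero eigenvalues are determined by Theorem \ref{embedded} and Proposition \ref{above}. By Proposition \ref{lap} and Stone's formula, the spectral measure of every real polynomial has an analytic density on $(0,1)$. Polynomials are dense in $L^2(m_q)$ and the essential spectrum is $[0,1]$, so the singular continuous part is trivial. \fine

Isola's conjecture follows by comparing $\cH_0$ with $\cH_1$.

\begin{theorem}\label{conj}
The spectrum of $\cP:\cH_0\to\cH_0$ is $[0,1]$, and its only non-zero eigenvalue is $1$. This eigenvalue is algebraically simple, with eigenfunction $1/w$.
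\end{theorem}

\pf Let $\varphi$ be as in (\ref{H0}). The Cauchy--Schwarz inequality gives $\int(1+t)|\varphi|\,dm_1<\infty$, so $N\varphi$ is $C^1$ on $[0,\infty)$. Suppose that $(M+N)\varphi=\lambda\varphi$ with $\lambda\neq0$, that is, $\varphi=N\varphi/(\lambda-e^{-t})$.

If $\lambda\neq1$ then $\varphi$ is bounded near $0$. Hence $\varphi\in L^2(m_1)$, and $\varphi=0$ by Theorem \ref{full}. If $\lambda=1$ then $\varphi-c/t$ is bounded near $0$ for some constant $c$. Since $1/t$ is fixed by $M+N$, the same argument gives $\varphi=c/t$. A solution of $(M+N-1)\varphi=1/t$ would behave like $-t^{-2}$ at the origin, which (\ref{H0}) does not allow. So $1$ is algebraically simple.

By Theorem 3 of \cite{Is}, the spectrum is the union of $[0,1]$ and a set of eigenvalues. It therefore equals $[0,1]$. \fine

\section{Zeta functions}\label{ZF}

The dynamical zeta function of the Farey map is
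$$
\zeta_F(z)=\exp\sum_{n\geq1}\frac{z^n}n\sum_{F^n(x)=x}\frac1{|(F^n)'(x)|}\,.
$$
It is shown in Section 4 of \cite{Is} that
$$
(1-z)\,\zeta_F(z)=\frac{\det(1-{\cal K}_{z,1})}{\det(1-{\cal K}_{z,0})}\,,
$$
where, for $k=0,1$,
$$
{\cal K}_{z,k}\,\varphi(t)=(-1)^k\,\frac{z(1-e^{-t})}{1-ze^{-t}}\int_0^\infty\frac{J_{2k+1}(2\sqrt{tx})}{\sqrt{tx}}\,\varphi(x)\,\frac{x\,dx}{e^x-1}\,.
$$
This gives a meromorphic continuation to $\C\setminus[1,\infty)$. We have $J_{2k+1}(2\sqrt{tx})/\sqrt{tx}=(tx)^kj_{k+1}(tx)$, and the two weights at a point $x$ multiply to $zx/(e^x-z)$. So the Fredholm series of ${\cal K}_{z,k}$ coincides with (\ref{fred}) for $q=k+1$, $\eps=(-1)^k$ and $\lambda=1/z$. Thus
$$
\zeta_F(z)=\frac{\Delta_2^-(1/z)}{(1-z)\,\Delta_1^+(1/z)}\,.
$$
By Theorem \ref{full} neither determinant vanishes outside $[0,1]$. Proposition \ref{lap} controls both of them along $(0,1)$. We have proved the following.

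\begin{corollary}\label{zeta}
The function $\zeta_F$ is holomorphic and has no zeros in $\C\setminus[1,\infty)$. It continues holomorphically across every point of $(1,\infty)$, both from above and from below, and its boundary values there are never zero.
\end{corollary}

\begin{remark}\rm
Holomorphy in the cut plane was pointed out in \cite{Is} as a consequence of the conjecture. It uses only the absence of eigenvalues outside $[0,1]$. The statement about the cut depends on Theorem \ref{embedded}, applied to both $\cP_1^+$ and $\cP_2^-$.
\end{remark}

\end{document}
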